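\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\casehead}[1]{\smallskip\noindent\textit{#1}\enspace}

\title{Triple points and stability of normal bundles\\ of Brill--Noether curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

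\begin{document}
\maketitle

\begin{abstract}
We prove that a general Brill--Noether curve of genus $g\ge2r$ in
$\PP^r$, $r\ge3$, has stable normal bundle. This holds in every degree
and every characteristic, with no exceptions, and it becomes false if
$2r$ is replaced by $2r-1$. In particular the normal bundle is stable
whenever $h^1(\OO_C(1))\ge2$. The previous genus bound, due to Coskun
and Smith, is cubic in $r$. The proof degenerates to three curves
through the same $r+1$ points. At each of these triple points, a
subbundle that gains the full four units of degree must satisfy six
linear conditions. This imbalance converts the interpolation theorem of
Larson and Vogt into stability, without an induction or a new computer
calculation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A general curve of genus $g$ has a nondegenerate map of degree $d$ to
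$\PP^r$ exactly when
\[
 \rho(d,g,r)=g-(r+1)(g-d+r)\ge0 .
\]
These maps then lie in a single component of the space of stable maps,
whose members are called \emph{Brill--Noether curves}, or BN-curves.
For $r\ge3$ the general BN-curve is a smooth curve $C\subset\PP^r$.
Its normal bundle $N_C$ is \emph{stable} if every nonzero proper
subbundle has smaller slope $\mu=\deg/\rk$.

Coskun, Larson and Vogt conjecture that, for $g\ge2$, only finitely
many triples $(d,g,r)$ fail to give a stable normal bundle, and they
ask for the list of failures
\cite[Conjecture 5.24 and Problem 5.28]{CLVSurvey}. Since the failures
that are known are sporadic, the second question calls for theorems
that allow no exceptions. We prove such a theorem in all dimensions at
once.

\subsection{Main results}

\paragraph{A linear genus bound.}
If $g\ge2r$, the general BN-curve of genus $g$ and any degree in
$\PP^r$ has stable normal bundle (Theorem~\ref{thm:main}). The ground
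field is algebraically closed of arbitrary characteristic. The
hypothesis cannot be weakened to $g\ge2r-1$, because the general curve
of degree $10$ and genus $7$ in $\PP^4$ has unstable normal bundle
\cite[Theorem 1.1]{CJL}.

\paragraph{Special curves.}
Every general BN-curve with $h^1(\OO_C(1))\ge2$ therefore has stable
normal bundle (Corollary~\ref{cor:special}). This answers the
classification problem for all special curves other than canonical
curves and their projections from at most $r-2$ of their points.
We do not obtain the complete classification: our argument says nothing
about $g<2r$.

\subsection{Obstacles}

\paragraph{Rounding.}
Put $n=r-1$. The interpolation theorem \cite{LV} shows that the degree
of a rank-$s$ subbundle of $N_C$ exceeds $s\mu(N_C)$ by at most
$s(n-s)/n$. This error can be as large as $n/4$. A deduction of
stability from interpolation has to recover that much degree from some
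other source.

\paragraph{Nodes.}
An ordinary node recovers nothing by itself. It adds two to the degree
of the normal bundle, and a subbundle receives both units by containing,
on each branch, the tangent direction of the other branch. Two linear
conditions buy two units, so interpolation on the components returns
the same rounding error. What remains is the gluing at the node, which
is a nonlinear condition and is hard to use.

\subsection{The main ideas}

\paragraph{Triple points.}
Suppose that three branches pass through a point with independent
tangent directions. In the associated stable map they are joined by a
contracted rational curve, on which the limit of the normal bundles is
$\OO(2)^2\oplus\OO^{n-2}$. A subbundle that takes the four units of
degree, and glues, must contain on each branch the tangent directions
of both other branches. Now six linear conditions buy only four units.
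Thus part of the gluing has become linear, and with $r+1$ triple points
the extra conditions outweigh the rounding error.

\paragraph{Unequal smoothing.}
A subbundle may instead take one summand $\OO(2)$. It then contains an
unknown line of a known plane on each branch, and this is not a linear
condition. The three lines are related through the rates at which the
three nodes of the contracted curve are smoothed. When one rate
dominates the others, the unknown lines on two branches tend to a known
tangent direction, and a linear estimate applies again.

\paragraph{Symmetry.}
We prove first that $N_C$ is simple. If it is not stable, it then has a
canonical subbundle violating stability. Monodromy forces the limit of
this subbundle to behave in the same way at all the triple points, so
only a few cases occur.

\subsection{Relation to earlier work}
The classification is known in $\PP^3$ by Coskun--Larson--Vogt
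\cite{CLV} and in $\PP^4$ by Coskun--Jovinelly--Larson \cite{CJL}.
For arbitrary $r$, Coskun--Smith \cite{CS} prove semistability when
$g\ge\lceil5r/2\rceil r(r-1)$ or $d$ is large, and stability under
slightly stronger bounds. General canonical curves of genus at least
seven have semistable normal bundle \cite{CLVCanonical}. In
characteristic zero, Liu \cite{Liu} determines semistability in genus
two, and reduces semistability of the nonspecial curves of each higher
genus to a finite set of cases. That paper was our starting point. Our
theorem settles the cases of its finite set that have $r\le g/2$, and
it also covers special curves.

The rational curves in hyperplanes that we attach, and the
interpolation results about them, are due to Larson--Vogt \cite{LV}.
The specialization inequality of Lemma~\ref{lem:limit} is the adjusted
degree of \cite{CLV}. The use of the canonical nature of a
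destabilizing subbundle follows \cite{CLVCanonical} and \cite{Liu}.
The idea of combining imperfect bounds for several modifications of one
bundle appears, for secant lines, in \cite{CJL}. To these we add the
degeneration with triple points and its analysis.

\subsection{Organization}
Section~\ref{sec:main} states the theorem and its corollary.
Section~\ref{sec:prelim} fixes notation and states the results that we
quote. Section~\ref{sec:degeneration} constructs the degeneration and
the limit bundle, and Section~\ref{sec:bounds} bounds subbundles on its
components. Section~\ref{sec:stability} proves simplicity and then
stability.

\section{The genus bound}\label{sec:main}
The ground field $k$ is algebraically closed, of any characteristic.

\begin{theorem}[Linear genus bound]\label{thm:main}
Let $r\ge3$, $g\ge2r$ and $\rho(d,g,r)\ge0$. The normal bundle of a
general Brill--Noether curve of degree $d$ and genus $g$ in $\PP^r$ is
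stable.
\end{theorem}
\begin{proof}
For $r=3$ and $g\ge2$, stability fails only at $(d,g)=(5,2),(6,4)$
\cite[Theorem 1]{CLV}. For $r=4$ and $g\ge2$, it fails only at
$(d,g)=(6,2),(7,3),(8,5),(9,6),(10,7)$ \cite[Theorem 1.1]{CJL}. Both
results hold in every characteristic, and all these pairs have $g<2r$.
The case $r\ge5$ is Theorem~\ref{thm:stable}.
\end{proof}

\begin{corollary}[Special curves]\label{cor:special}
Let $C\subset\PP^r$, $r\ge3$, be a general Brill--Noether curve. If
$h^1(\OO_C(1))\ge2$, then $N_C$ is stable. If $h^1(\OO_C(1))=1$ and
$N_C$ is not stable, then $\OO_C(1)=K_C(-Z)$ for an effective divisor
$Z$ of degree at most $r-2$.
\end{corollary}
\begin{proof}
A general special BN-curve has $h^1(\OO_C(1))=g-d+r$. If this number
is at least two, then $\rho\ge0$ gives $g\ge2r+2$. If it is one, then
$K_C(-1)$ is effective of degree $g-r-1$, and a failure of stability
requires $g\le2r-1$.
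\end{proof}

\begin{remark}[Scope]
The bound $2r$ is optimal for $r=4$, and we do not claim that it is
optimal for each $r$. It is the limit of our construction, since three
curves through $r+1$ common points already have arithmetic genus at
least $2r$.
\end{remark}

\section{Conventions, interpolation, and limits}\label{sec:prelim}
From now on $r\ge5$ and $n=r-1\ge4$. For a smooth curve
$Y\subset\PP^r$ we put $E_Y=N_Y(-1)$. This bundle has rank $n$ and
degree $2\deg Y+2g(Y)-2$. It is the quotient of the trivial bundle
$k^{r+1}\otimes\OO_Y$ by the bundle of affine tangent planes.

For a subsheaf $S$ of a rank-$n$ bundle $F$, write
\[
 s=\rk S,\qquad q=n-s,\qquad \sigma_F(S)=\deg S-s\mu(F).
\]
Stability means that $\sigma_F(S)<0$ whenever $0<s<n$.

Given a subspace $P\subset F|_p$, let $F[p\to P]$ be the sheaf of
sections of $F$ with at most a simple pole at $p$ and polar part in
$P$. Its degree is $\deg F+\dim P$. The saturation in it of a subbundle
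$S\subset F$ has degree $\deg S+\dim(S|_p\cap P)$. Its dual consists of
the sections of $F^*$ that annihilate $P$.

\subsection{Interpolation}
We say that $F$ \emph{satisfies interpolation} if, for a general line
bundle $\eta$ of each degree, $H^0(F\otimes\eta)=0$ or
$H^1(F\otimes\eta)=0$. This property is invariant under twisting. By
semicontinuity it follows from the property of the same name in
\cite{LV}. The next lemma is standard; compare \cite[Section 3]{Liu}.

\begin{lemma}\label{lem:interpolation}
Suppose that $F$ has rank $n$ and degree $an+b$, with $0\le b<n$, and
satisfies interpolation. Every nonzero quotient bundle of $F$ has slope
at least $a$, and every subsheaf satisfies $\sigma_F(S)\le sq/n$.
\end{lemma}
\begin{proof}
A general twist with Euler characteristic $b$ has $h^0=b$ and $h^1=0$.
Riemann--Roch gives the assertion about quotients, and also
$\deg S\le as+b$. A general twist with Euler characteristic $b-n$ has
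no sections, so $\deg S\le as+s$. Finally,
$\min(s,b)-sb/n\le sq/n$.
\end{proof}

Let $D\subset\PP^r$ be a curve of degree at least $r+1$. A
\emph{hyperplane curve} for $D$ is a rational normal curve $R$ of
degree $r-1$ in a hyperplane $H$ transverse to $D$, passing through
$r+1$ points of $D\cap H$. It satisfies
\begin{equation}\label{eq:ER}
 E_R=N_{R/H}(-1)\oplus\OO\simeq\OO_{\PP^1}(2)^{n-1}\oplus\OO_{\PP^1}.
\end{equation}
We write $E_D[R]$ for the modification of $E_D$ at these $r+1$ points
toward the tangent lines of $R$, and define $E_R[D]$ similarly. They
are the restrictions of $N_{D\cup R}(-1)$ to the two components
\cite[Corollary 3.2]{HH}.

\begin{theorem}[Larson--Vogt]\label{thm:LV}
Let $D\subset\PP^r$, $r\ge5$, be a general BN-curve of degree $d_0$ and
genus $g_0$, with $d_0\ge g_0+r$ and $\rho_0=\rho(d_0,g_0,r)\ge2$. Let
$R_1,\ldots,R_j$ be general hyperplane curves for $D$, where
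$0\le j\le\rho_0$.
\begin{enumerate}[(a)]
\item The union $D\cup R_1\cup\cdots\cup R_j$ is a BN-curve.
\item Each $E_{R_i}[D]$ is isomorphic to $\OO_{\PP^1}(3)^n$.
\item The bundle $E_D[R_1]\cdots[R_j]$ satisfies interpolation, except
possibly when $j=0$ and either $(d_0,g_0,r)=(7,2,5)$, or $g_0=0$ and
the characteristic is two.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are \cite[Lemmas 5.7 and 5.8]{LV}. Part (c) is
\cite[Theorem 1.4]{LV} for $j=0$, and the statement
$I(d_0,g_0,r,0,j)$ of \cite[Theorem 4.1]{LV} for $j\ge1$. The
hypothesis $\rho_0\ge2$ excludes rational and elliptic normal curves.

\subsection{Limits of subbundles}
\begin{lemma}[{\cite[Section 2]{CLV}}]\label{lem:limit}
Let $\cE$ be a vector bundle on a family of nodal curves over a
discrete valuation ring, with smooth generic fiber. Let $S$ be a
subbundle of rank $s$ on the generic fiber. For each component $Y$ of
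the normalized geometric special fiber, let $S_Y\subset\cE|_Y$ be the
saturation of the limit of $S$. Then
\[
 \deg S\le\sum_Y\deg S_Y-\sum_{\text{nodes }x}\delta_x ,
\]
where $s-\delta_x$ is the dimension of the intersection of the two
subspaces of $\cE|_x$ given by the two branches.
\end{lemma}
\begin{proof}
The flat limit of $S$ lies in the sheaf of sections whose restriction
to every $Y$ belongs to $S_Y$, with finite colength. That sheaf has
Euler characteristic $\sum\chi(S_Y)-\sum(s+\delta_x)$.
\end{proof}

\section{Curves with triple points}\label{sec:degeneration}

\subsection{The stable map}
Fix $d$ and $g$ with $g\ge2r$ and $\rho=\rho(d,g,r)\ge0$. Put
\[
 m=\max\{2,\,g-d+r\},\qquad d_0=d-m(r-1),\qquad g_0=g-mr .
\]
Then $g_0\ge0$, $d_0\ge g_0+r$ and $\rho(d_0,g_0,r)=\rho+m\ge m\ge2$.
Thus Theorem~\ref{thm:LV} applies, for every $j\le m$, to a general
BN-curve $D$ of degree $d_0$ and genus $g_0$.

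Choose a general hyperplane $H$ and a subset
$\Gamma=\{p_1,\ldots,p_{n+2}\}$ of $D\cap H$. Let $R_1,R_2\subset H$ be
general hyperplane curves through this \emph{same} set $\Gamma$. Let
$R_3,\ldots,R_m$ be further general hyperplane curves, chosen
independently. Write $Y_0=D$, $Y_1=R_1$ and $Y_2=R_2$. Let
$t_{i,\alpha}$ be a nonzero tangent vector to $Y_\alpha$ at $p_i$.
The three vectors at $p_i$ span a three-dimensional space $W_i$, and
\[
 W_{i,\alpha}=W_i/\langle t_{i,\alpha}\rangle
\]
is a two-dimensional subspace of the normal space of $Y_\alpha$.

For each $i$ take a curve $B_i\simeq\PP^1$, with affine coordinate $w$
and three distinct finite points $w_0,w_1,w_2$. Attach $w_\alpha$ to
$p_i\in Y_\alpha$. Attach $R_3,\ldots,R_m$ directly to $D$. We obtain a
nodal curve $X$ of genus $g$ and a stable map $f:X\to\PP^r$ of degree
$d$, which contracts each $B_i$ to $p_i$. It has no nontrivial
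automorphisms. Let $\cM$ be the space of stable maps, and let
$\Sigma\subset\cM$ be the locus of the maps just constructed.

\begin{lemma}[Monodromy]\label{lem:monodromy}
The parameter space of these configurations, with all points and
curves labelled, is smooth and irreducible. In particular, monodromy
over $\Sigma$ realizes every permutation of $\Gamma$, and also the
exchange of $R_1$ and $R_2$ fixing each $p_i$.
\end{lemma}
\begin{proof}
The monodromy group of a hyperplane section of $D$ is doubly
transitive. A nonspecial curve with a tangent hyperplane is given by an
abstract curve, a divisor $2x+Z$ of degree $d_0$, and a linear series
containing that divisor. These data form an irreducible family, in
which $x+Z$ is generically reduced. So $D$ has a hyperplane that is
simply tangent at one point and transverse elsewhere. The
point-hyperplane incidence variety is smooth, so the local monodromy at
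this hyperplane is a transposition. The group is therefore the full
symmetric group, and the ordered sets of attaching points vary
irreducibly. The rational normal curves through a projective frame of
$H$ are parametrized by the smooth irreducible variety $M_{0,r+1}$.
\end{proof}

\subsection{Smoothing}
A first-order deformation of $X$ has a smoothing coordinate at each
node. Denote the coordinate at $B_i\cap Y_\alpha$ by $c_{i,\alpha}$.

\begin{proposition}\label{prop:smoothing}
Both $\cM$ and $\Sigma$ are smooth at $[f]$, and the component of $\cM$
through $[f]$ is the Brill--Noether component. The smoothing
coordinates identify the normal space of $\Sigma$ with a hyperplane
$\Lambda\subset\bigoplus_{\text{nodes}}k$. Every $c_{i,0}$ occurs in the
equation of $\Lambda$.
\end{proposition}
\begin{proof}
Let $N'$ be the cokernel of $T_X\to f^*T_{\PP^r}$. The tangent and
obstruction spaces $T^1,T^2$ of $\cM$ lie in the exact sequence
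\begin{equation}\label{eq:deformation}
 T^1\longrightarrow\bigoplus_{\text{nodes}}k\longrightarrow H^1(N')
 \longrightarrow T^2\longrightarrow0 .
\end{equation}

\casehead{Step 1: $h^1(N')\le1$.}
Let $\Gamma_j$ be the set of nodes on $R_j$, and let $\Delta$ be the set
of nodes on $D$. The sheaf $N'$ surjects onto
$T_{\PP^r}|_D/T_D(-\Delta)$, whose first cohomology is $H^1(N_D)=0$. The
kernel is filtered by the acyclic bundles $\OO_{B_i}(-1)^r$ and the
bundles
\[
 N_{R_j}(-\Gamma_j)\simeq\OO_{\PP^1}^{\,n-1}\oplus\OO_{\PP^1}(-2).
\]
Its first cohomology is $k^m$, with one coordinate from the direction
normal to the hyperplane of each $R_j$. At a point of $\Delta$ the
quotient sheaf has a torsion section, given by the tangent vector of
$D$. This vector is transverse to the hyperplane in question. Its
coboundary is therefore nonzero in exactly the coordinates of the
curves $R_j$ through that point. These coboundaries span a subspace of
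dimension at least $m-1$.

\casehead{Step 2: an obstructed direction.}
Suppose that a first-order deformation smooths $B_i\cap D$ and no other
node. Each of $R_1,R_2$ deforms inside a deformed hyperplane, because
it has only $r$ independent linear forms. Both hyperplanes contain the
deformations of the $r$ independent points $p_j$ with $j\ne i$, so they
coincide. On $B_i\setminus\{w_0\}$ the deformed map is
\[
 p_i+\varepsilon\Bigl(\text{constant}
      +\frac{c_{i,0}\,t_{i,0}}{w-w_0}\Bigr),\qquad \varepsilon^2=0 .
\]
Its values at $w_1$ and $w_2$ differ by a nonzero multiple of
$\varepsilon t_{i,0}$, and both lie in the deformed hyperplane. This
contradicts the transversality of $D$ and $H$.

\casehead{Step 3: conclusion.}
By Step~2, the middle map of \eqref{eq:deformation} is nonzero on each
coordinate axis $c_{i,0}$. By Step~1 it is then surjective, with a
hyperplane $\Lambda$ as its kernel. Hence $T^2=0$ and $\cM$ is smooth.
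A deformation preserving all the nodes is a deformation of the
configuration: the $B_i$ remain contracted and the $R_j$ remain in
hyperplanes. Lemma~\ref{lem:monodromy} shows that these deformations
form a smooth locus. This locus is $\Sigma$, and its normal space is
$\Lambda$.

Finally, move the hyperplane of $R_2$ away from $H$, and let the
attaching points of $R_2$ move along $D$. This exhibits $f$ as a limit
of the BN-curves of Theorem~\ref{thm:LV}(a).
\end{proof}

Blow up $\cM$ along $\Sigma$, and take the local ring of the generic
point of the exceptional divisor. It is a discrete valuation ring; let
$\pi$ be a uniformizer. Its fraction field $K$ is the function field of
the Brill--Noether component. Its residue field $\kappa$ is the
function field of $\PP(\Lambda)$ over $k(\Sigma)$. Let
$f:\cX\to\PP^r$ be the universal family over this ring. From now on $C$
is its fiber over $\overline K$, and $X$ is its fiber over
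$\overline\kappa$.

No coordinate vanishes identically on $\Lambda$. The total space
therefore has the \'etale local equation
\begin{equation}\label{eq:node}
 xy=c_{i,\alpha}\pi
\end{equation}
at $B_i\cap Y_\alpha$, with $c_{i,\alpha}$ a unit. The residues of these
units, denoted by the same letters, are homogeneous coordinates of the
generic point of $\PP(\Lambda)$. Here $x$ restricts to a coordinate on
$Y_\alpha$ dual to $t_{i,\alpha}$, and $y$ restricts to $w-w_\alpha$ on
$B_i$. We choose the vectors $t_{i,\alpha}$ over
$\overline{k(\Sigma)}$.

\subsection{The limit bundle}
\begin{proposition}\label{prop:bundle}
The bundle $E_C$ extends to a vector bundle $\cE$ on $\cX$ with the
following restrictions to the components of $X$.
\begin{enumerate}[(a)]
\item On $D$ it is $A:=E_D[R_3]\cdots[R_m]$.
\item On $R_1$ and $R_2$ it is $E_{R_1}$ and $E_{R_2}$. On $R_j$ for
$j\ge3$ it is $\OO_{\PP^1}(3)^n$.
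\item On $B_i$ it is an extension of the trivial bundle with fiber
$T_{p_i}\PP^r/W_i$ by a bundle $\cW_i\simeq\OO_{\PP^1}(2)^2$. The fiber
of $\cW_i$ at $w_\alpha$ is glued to $W_{i,\alpha}$. The trivial bundle
$\cW_i\otimes K_{B_i}$ has sections
\begin{equation}\label{eq:frame}
 v_\alpha=\frac{c_{i,\alpha}\,t_{i,\alpha}}{(w-w_\alpha)^2}\,dw,
 \qquad v_0+v_1+v_2=0,
\end{equation}
any two of which form a frame.
\end{enumerate}
\end{proposition}
\begin{proof}
Away from $B=\sum B_i$ the map is unramified. There we use its normal
bundle, and Theorem~\ref{thm:LV}(b) gives the restriction to $R_j$ for
$j\ge3$.

By \eqref{eq:node}, $B$ is a Cartier divisor. Let $\omega$ be the
relative dualizing sheaf. The differential $df$ is a section of
$f^*T_{\PP^r}\otimes\omega$ vanishing on $B$, so it defines a map
\begin{equation}\label{eq:differential}
 \omega^{-1}(B)\longrightarrow f^*T_{\PP^r}.
\end{equation}
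On $Y_\alpha$ near $p_i$, this is the inclusion of $T_{Y_\alpha}$. In
affine coordinates centered at a lift of $p_i$, the quotient $f/\pi$
restricts on $B_i$ to
\[
 \text{constant}+\sum_{\alpha=0}^2
       \frac{c_{i,\alpha}\,t_{i,\alpha}}{w-w_\alpha}.
\]
Indeed, it is regular away from the nodes, and \eqref{eq:node} gives its
polar parts. The restriction of \eqref{eq:differential} to $B_i$ is the
derivative of this function. Since the three tangent vectors are
independent, it embeds $\OO_{\PP^1}(-4)$ as a subbundle of
$W_i\otimes\OO_{B_i}$. Thus the cokernel of \eqref{eq:differential} is
locally free near $B$. We use it to extend the normal bundle, and twist
by $f^*\OO(-1)$.

The bundle $\cW_i$ is the image of $W_i\otimes\OO_{B_i}$ in the
cokernel. The relation in \eqref{eq:frame} holds there by construction,
and it shows that $v_\alpha$ is regular at $w_\alpha$. Any two of the
$v_\alpha$ are independent at every point, again by the independence of
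the tangent vectors.
\end{proof}

\section{Degree bounds on the components}\label{sec:bounds}

\subsection{The two curves in the hyperplane}
We state the bounds for $R_1$. They hold for $R_2$ by symmetry.

\begin{lemma}\label{lem:R}
\leavevmode
\begin{enumerate}[(a)]
\item Let $F$ be the modification of $E_{R_1}$ toward $W_{i,1}$ at all
the points $p_i$. Every rank-$s$ subsheaf of $F$ has degree at most
$4s+2$.
\item An endomorphism of $N_{R_1/H}$ preserving the line spanned by
$t_{i,2}$ at every $p_i$ is a scalar.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:ER}, $\deg F=2(n-1)+2(n+2)=4n+2$. For (a) it is enough to
show that all summands of $F$ have degree at least four, that is,
\begin{equation}\label{eq:vanishing}
 H^0\bigl(F^*\otimes\OO_{\PP^1}(3)\bigr)=0 .
\end{equation}
This is an open condition on $R_1$ and on the tangent lines of $D$ and
$R_2$ along $\Gamma$.

\casehead{Step 1: coordinates.}
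Represent the points $p_i$ by vectors $e_i$ with $\sum e_i=0$. For
distinct scalars $z=(z_1,\ldots,z_{n+2})$, the map
$x\mapsto\sum e_i/(x-z_i)$ parametrizes a rational normal curve in $H$
through $\Gamma$. Its tangent line at $p_i$ is spanned by $e_i$ and
\begin{equation}\label{eq:tau}
 \tau_i(z)=\sum_{j\ne i}\frac{e_j}{z_i-z_j}.
\end{equation}
Let $z$ and $z'$ be the parameters of $R_1$ and $R_2$.

Choose a vector $e_0$ representing a point outside $H$. For distinct
scalars $z''_i$, the map $x\mapsto e_0+\sum e_i/(x-z''_i)$ parametrizes
a cuspidal curve of degree $r+1$ and arithmetic genus one. It meets $H$
transversely in $\Gamma$, with tangent directions $e_0+\tau_i(z'')$.
These directions are a specialization of those of $D$. Indeed, $D$
specializes to a curve of degree $r+1$ and genus $\min(g_0,1)$ with
one-secant and two-secant lines attached \cite[Lemma 2.5]{CS}. By
Lemma~\ref{lem:monodromy} we may put $\Gamma$ on the component of
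degree $r+1$. That component specializes to the cuspidal curve, as a
map if its genus is zero and as a subscheme if its genus is one.

\casehead{Step 2: colliding parameters.}
A section of $E_{R_1}^*\otimes\OO_{\PP^1}(3)$ is a linear form
$\psi(x)$, cubic in $x$, that vanishes on the tangent line to $R_1$ at
$x$. It is determined by the cubic $\psi_0(x)=\psi(x)(e_0)$ and by its
restriction to $R_1$. In the coordinate $y$ on $R_1$, this restriction
is
\[
 (y-x)^2\,h(x,y),\qquad\text{with $h$ of bidegree }(1,n-2).
\]
The section belongs to \eqref{eq:vanishing} when $\psi(z_i)$ kills both
$\tau_i(z')$ and $e_0+\tau_i(z'')$ for every $i$.

Keep $z$ general, and let disjoint pairs of the $z'_i$ collide. Do the
same for the $z''_i$. After rescaling, the two conditions belonging to
a colliding pair $\{i,j\}$ tend to
\begin{equation}\label{eq:pair}
 h(z_i,z_j)=h(z_j,z_i)=0 .
\end{equation}
If $z''_i$ is unpaired, its limiting condition says $\psi_0(z_i)=0$
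whenever $h=0$. It therefore suffices to choose pairs that force $h=0$
and leave at least four of the $z''_i$ unpaired.

\casehead{Step 3: even $n$.}
Use $\{1,2\},\{3,4\},\ldots,\{n-1,n\}$ for $z'$, and
$\{2,3\},\ldots,\{n-2,n-1\}$ for $z''$. Four of the $z''_i$ are
unpaired. For $2\le j\le n-1$, the linear polynomial $h(x,z_j)$ has two
zeros. Hence $h=\ell(x)\prod_{j=2}^{n-1}(y-z_j)$ with $\ell$ linear. The
two remaining conditions give $\ell(z_2)=\ell(z_{n-1})=0$. Since
$n\ge4$, we get $h=0$.

\casehead{Step 4: odd $n$.}
Use $\{1,2\},\{3,4\},\ldots,\{n,n+1\}$ for $z'$, and
$\{2,3\},\ldots,\{n-3,n-2\}$ for $z''$. Five of the $z''_i$ are
unpaired. Now $h=\ell(x,y)\prod_{j=2}^{n-2}(y-z_j)$, where $\ell$ has
bidegree $(1,1)$ and vanishes at
\[
 (z_n,z_{n+1}),\quad(z_{n+1},z_n),\quad(z_2,z_1),\quad(z_{n-2},z_{n-1}).
\]
The first two points impose independent conditions. Since $n\ge5$, the
last two are general points, independent of the first two and of each
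other. So $h=0$. This proves (a).

\casehead{Step 5: endomorphisms.}
The bundle $N_{R_1/H}(-1)$ is $\OO_{\PP^1}(2)$ tensored with the dual
of the space of polynomials in $y$ of degree at most $n-2$. Its
endomorphisms are constant. When $z'_i$ and $z'_j$ collide, the line
spanned by $t_{i,2}$ tends to evaluation at $z_j$. The pairs above
produce evaluations at $n$ or more distinct points. So the lines in (b)
include a projective frame of $\PP^{n-2}$, and an endomorphism
preserving them is a scalar.
\end{proof}

\subsection{The transverse curve}
Let $A^+=A[R_1]$, which satisfies interpolation by
Theorem~\ref{thm:LV}(c). Write $\deg A^+=an+b$ with $0\le b<n$. Then
\begin{equation}\label{eq:muA}
 \mu(A)=a-\frac{n+2-b}{n}.
\end{equation}

\begin{lemma}\label{lem:D}
Let $S\subset A$ be a subbundle with $0<s<n$. Then:
\begin{enumerate}[(a)]
\item $\sigma_A(S)<2q$;
\item $\sigma_A(S)<2s+4s/n$;
\item $\sigma_A(S)<n+2-4q/n$;
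\item if $S|_{p_i}\supset W_{i,0}$ for every $i$, then
$\sigma_A(S)<-4q/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Q=A/S$, so that $\sigma_A(S)=q\mu(A)-\deg Q$.

\casehead{Step 1: part (a).}
If $A$ satisfies interpolation, use Lemma~\ref{lem:interpolation}.
Otherwise $A=E_D$, and we are in one of the two exceptional cases of
Theorem~\ref{thm:LV}(c). For a general rational curve in characteristic
two, the degrees of the summands of $E_D$ differ by at most two
(\cite[Remark 4.4]{CLVGrass}; see \cite[Remark 1.4]{CJL}). This gives
(a).

For $(d_0,g_0,r)=(7,2,5)$ we have $\mu(A)=4$. A vector representing
$x\in D$ gives a section of $E_D$ vanishing to order two at $x$. For
general $x_1,\ldots,x_q$ these sections are generically independent in
$Q$, because $D$ is nondegenerate. Thus $(\det Q)(-2\sum x_j)$ is
effective. The class of $2\sum x_j$ is not constant, so $\deg Q>2q$.
This is (a).

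\casehead{Step 2: parts (b) and (c).}
Apply Lemma~\ref{lem:interpolation} to $S\subset A^+$. It gives
\[
 \sigma_A(S)\le\frac{s(q+n+2)}n=n+2-\frac{q(q+2)}n .
\]
This proves (b), and it proves (c) for $q\ge3$. For $q\le2$, part (c)
follows from (a), since $2q+4q/n\le6\le n+2$.

\casehead{Step 3: reduction of (d).}
Under the hypothesis of (d), $Q$ is also a quotient of $A^+$. So
$\deg Q\ge aq$, and \eqref{eq:muA} gives
$\sigma_A(S)\le-(n+2-b)q/n$. This suffices if $b\le n-3$. For
$b\in\{n-2,n-1\}$ we will show that $\deg Q\ge(a+1)q$. That gives
$\sigma_A(S)\le-q-3q/n$, which also suffices.

Let $\eta$ be a general line bundle of degree $a+g_0$ on $D$, and put
$U=\operatorname{Hom}(A^+,\eta)$. By interpolation and Serre duality,
$\dim U=n-b\in\{1,2\}$. The elements of $U$ are the maps $A\to\eta$
that kill every $t_{i,1}$. Now
$\chi(Q^*\otimes\eta)=(a+1)q-\deg Q$. If this were positive, some
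nonzero element of $U$ would also kill every $t_{i,2}$. It remains to
exclude this for general $R_2$. Note that $U$ does not depend on $R_2$.

\casehead{Step 4: varying $R_2$.}
For $i\ne j$, let $\lambda_{ij}\in U^*$ be evaluation at $p_i$ on the
direction toward $p_j$. For fixed $i$ these directions span $A|_{p_i}$.
The common kernel of the $\lambda_{ij}$ is therefore
$\operatorname{Hom}(A,\eta(-\Gamma))$. We claim that it is zero. If $A$
satisfies interpolation, this holds because
\[
 \chi\bigl(A^*\otimes\eta(-\Gamma)\bigr)=n-b-(n-1)(n+2)<0 .
\]
In the exceptional cases $g_0\le2$, so
$\deg\eta(-\Gamma)\le a-4<\mu(A)-2$, and the claim follows from (a).
Thus the $\lambda_{ij}$ span $U^*$. Monodromy permutes them
transitively, so none of them is zero.

Suppose that for general $R_2$ the evaluations on the $t_{i,2}$ do not
span $U^*$. Let $i,j,i',j'$ be distinct. By \eqref{eq:tau}, we can
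specialize $t_{i,2}$ and $t_{i',2}$ simultaneously to the directions
toward $p_j$ and $p_{j'}$. Hence $\lambda_{ij}$ and $\lambda_{i'j'}$ do
not span $U^*$. This is impossible if $\dim U=1$. If $\dim U=2$, it says
that the two functionals are proportional. Since there are at least six
indices, any two pairs are disjoint from a common third pair. All the
$\lambda_{ij}$ are then proportional, contrary to the fact that they
span $U^*$.
\end{proof}

\section{Simplicity and stability}\label{sec:stability}

\subsection{Endomorphisms}
\begin{proposition}\label{prop:simple}
Every endomorphism of $E_C$ is a scalar.
\end{proposition}
\begin{proof}
By semicontinuity it suffices to treat an endomorphism $\theta$ of
$\cE|_X$.

\casehead{Step 1: the components in the hyperplane.}
On $B_i$, the map $\theta$ preserves $\cW_i$, and it acts by constant
matrices on $\cW_i$ and on the trivial quotient. On $R_1$ it preserves
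$N_{R_1/H}(-1)$, by \eqref{eq:ER}. At $p_i$ the intersection of these
two subbundles is spanned by $t_{i,2}$. Lemma~\ref{lem:R}(b) shows that
$\theta$ is a scalar on $N_{R_1/H}(-1)$, and likewise on
$N_{R_2/H}(-1)$. Both subbundles surject at $p_i$ onto the nonzero
space $T_{p_i}\PP^r/W_i$, so the two scalars agree. Subtract this
scalar from $\theta$.

Now $\theta$ kills $v_2$ at $w_1$ and $v_1$ at $w_2$. Hence it vanishes
on $\cW_i$, and it induces zero on the quotient by $\cW_i$. It follows
that $\theta$ vanishes on the whole fiber of $E_{R_1}$ at every $p_i$.
By \eqref{eq:ER} it vanishes on $R_1$, and similarly on $R_2$.

\casehead{Step 2: the transverse curve.}
On $A|_{p_i}$, the map $\theta$ kills $W_{i,0}$ and has image in
$W_{i,0}$. In particular it extends to a map $A^+\to A$. By
Lemma~\ref{lem:interpolation}, its image lies in the piece $A'$ of the
Harder--Narasimhan filtration of $A$ with slopes at least $a$. By
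\eqref{eq:muA} we have $\mu(A)\le a-3/n$, so $A'\ne A$. If $A'$ had
corank one, then $\sigma_A(A')\ge3(n-1)/n>2$, contrary to
Lemma~\ref{lem:D}(a). So its corank is at least two.

The subbundle $A'$ does not depend on $R_1$ or $R_2$. For each $i$,
formula \eqref{eq:tau} shows that $W_{i,0}$ is a general
two-dimensional subspace of $A|_{p_i}$. Thus
$W_{i,0}\cap A'|_{p_i}=0$, and $\theta$ maps $A$ into $A(-\Gamma)$. By
Lemma~\ref{lem:D}(a) and (b), the Harder--Narasimhan slopes of $A$ lie
between $\mu(A)-2$ and $\mu(A)+3$. Since $\deg\Gamma\ge6$, we get
$\theta|_D=0$.

\casehead{Step 3: the remaining components.}
On $B_i$, the map $\theta$ is now a homomorphism
$\OO^{n-2}\to\OO(2)^2$ vanishing at three points. On $R_j$ for $j\ge3$,
it is a constant matrix vanishing at a node. Hence $\theta=0$.
\end{proof}

\subsection{Destabilizing subbundles}
\begin{theorem}\label{thm:stable}
If $r\ge5$, $g\ge2r$ and $\rho(d,g,r)\ge0$, then $E_C$, and hence $N_C$,
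is stable.
\end{theorem}
\begin{proof}
Suppose that it is not. We choose a canonical subbundle violating
stability and compare its limit with the bounds of
Section~\ref{sec:bounds}. Those bounds leave a single case, which we
exclude by varying the smoothing rates.

\casehead{Step 1: a symmetric limit.}
If $E_C$ is unstable, let $S$ be its maximal destabilizing subbundle.
If it is strictly semistable, let $S$ be the sum of its stable
subbundles of slope $\mu(E_C)$. This sum is polystable, so it is proper
by Proposition~\ref{prop:simple}. In both cases $0<s<n$,
$\sigma_{E_C}(S)\ge0$, and $S$ is invariant under $\Aut(\overline K/K)$.

Extend the valuation of $K$ to $\overline K$. The subbundle $S$ is
defined over a finite extension of $K$, so Lemma~\ref{lem:limit}
applies. The stabilizer of the extended valuation surjects onto
$\Aut(\overline\kappa/\kappa)$. The collection of limits $S_Y$ is
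therefore invariant under the latter group. Since $\kappa$ is purely
transcendental over $k(\Sigma)$, this group realizes all the
permutations in Lemma~\ref{lem:monodromy}.

Let $P_{i,\alpha}\subset W_{i,\alpha}$ be the fiber of
$S_{B_i}\cap\cW_i$ at $w_\alpha$. By symmetry, the integers
\[
 u=\rk(S_{B_i}\cap\cW_i),\qquad
 u_\alpha=\dim\bigl(P_{i,\alpha}\cap S_{Y_\alpha}|_{p_i}\bigr),\qquad
 \gamma=\deg S_{B_i}-\sum_{\alpha=0}^2\delta_{w_\alpha}
\]
do not depend on $i$. Moreover $u_1=u_2$, and $S_{R_1}$ and $S_{R_2}$
have the same degree $e$. Put $\sigma=\sigma_A(S_D)$.

The total degree of $\cE$ on $R_1$, $R_2$ and the $B_i$ is
$4(n-1)+4(n+2)=8n+4$. Its restrictions to $R_3,\ldots,R_m$ are
semistable. Lemma~\ref{lem:limit} therefore gives
\begin{equation}\label{eq:master}
 0\le\sigma+2e+(n+2)\gamma-8s-\frac{4s}n .
\end{equation}

\casehead{Step 2: reduction to one case.}
The quotient of $\cE|_{B_i}$ by $\cW_i$ is trivial, so
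$\deg S_{B_i}\le\deg(S_{B_i}\cap\cW_i)\le2u$. Also
$\delta_{w_\alpha}\ge u-u_\alpha$. Consequently
\begin{equation}\label{eq:gain}
 \gamma\le2u_1,\quad\text{with equality only if }
 u_0=u\text{ and }\deg(S_{B_i}\cap\cW_i)=2u .
\end{equation}

By \eqref{eq:ER}, $e\le2s$. If $\gamma\le0$, then \eqref{eq:master}
gives $\sigma\ge4s+4s/n$, contrary to Lemma~\ref{lem:D}(b). Thus
$\gamma>0$.

Lemma~\ref{lem:R}(a) gives $e+(n+2)u_1\le4s+2$. Substituting in
\eqref{eq:master}, we obtain
\begin{equation}\label{eq:second}
 \sigma\ge(n+2)(2u_1-\gamma)-\frac{4q}n .
\end{equation}
By Lemma~\ref{lem:D}(c), equality must hold in \eqref{eq:gain}. If
$u=2$, then $u_0=2$, so $S_D$ contains every $W_{i,0}$. In that case
\eqref{eq:second} contradicts Lemma~\ref{lem:D}(d). We are left with
\[
 u=u_1=u_2=1,\qquad\gamma=2 .
\]
Here $S_{R_1}$ contains all the lines $P_{i,1}$. Each
$S_{B_i}\cap\cW_i$ has degree two, so it is spanned by a constant
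combination of the frame \eqref{eq:frame}.

\casehead{Step 3: unequal smoothing.}
Consider the linear subspace of $\PP(\Lambda)$ on which all the
$c_{i,1}$ and $c_{i,2}$ vanish. It is defined over $k(\Sigma)$. No
$c_{i,0}$ vanishes identically on it, because all of them occur in the
equation of $\Lambda$. Order of vanishing along this subspace is thus a
valuation $\nu$ of $\kappa$, trivial on $k(\Sigma)$, with
\begin{equation}\label{eq:rates}
 \nu(c_{i,1}/c_{i,0})>0,\qquad \nu(c_{i,2}/c_{i,0})>0
\end{equation}
after any extension to $\overline\kappa$. Fix such an extension. The
residue field of $\nu$ on $\kappa$ is again purely transcendental over
$k(\Sigma)$. Hence some element of $\Aut(\overline\kappa/\kappa)$
preserves $\nu$, fixes each $p_i$, and exchanges $R_1$ and $R_2$.

Fix $i$, and let $a_1v_1+a_2v_2$ span $S_{B_i}\cap\cW_i$. Suppose first
that $\nu(a_1)\le\nu(a_2)$. By \eqref{eq:frame} this section equals
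$-a_1v_0+(a_2-a_1)v_2$. So $P_{i,1}$ is spanned by
\[
 \frac{t_{i,0}}{(w_1-w_0)^2}
 +\Bigl(1-\frac{a_2}{a_1}\Bigr)\frac{c_{i,2}}{c_{i,0}}\,
  \frac{t_{i,2}}{(w_1-w_2)^2}.
\]
By \eqref{eq:rates}, this line specializes under $\nu$ to the line
spanned by $t_{i,0}$. If instead $\nu(a_2)\le\nu(a_1)$, the same is true
of $P_{i,2}$. The exchange of $R_1$ and $R_2$ preserves both $\nu$ and
the limit of $S$, so in either case it is true of both lines.

The curve $R_1$ and the points $p_i$ are constant under $\nu$. The
modification of $E_{R_1}$ toward all the lines $P_{i,1}$ therefore
specializes to $E_{R_1}[D]$. This is $\OO_{\PP^1}(3)^n$ by
Theorem~\ref{thm:LV}(b), so the modification is itself semistable of
slope three. The saturation of $S_{R_1}$ in it has degree $e+n+2$.
Hence $e+n+2\le3s$. With $\gamma=2$, inequality \eqref{eq:master}
becomes
\[
 \sigma\ge2s+\frac{4s}n ,
\]
contrary to Lemma~\ref{lem:D}(b). Thus the geometric generic BN-curve
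has stable normal bundle. Stability is an open condition, so the
general BN-curve does too.
\end{proof}

\end{document}
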